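\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[Duals of AG codes on surfaces from a single curve]{Duals of Algebraic-Geometric Codes on Surfaces: a Short Proof of the Realisation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couvreur proved that each word in the dual of a functional code on a smooth projective surface belongs to a differential code attached to a sub--$\Delta$--convenient pair of divisors, one of which is very ample. We give a short proof of this theorem in full generality. It uses one auxiliary curve instead of two, writes the required $2$--form by a formula, and needs only the classical Bertini theorem in place of Poonen's. We also recover Couvreur's bounds on the dual minimum distance, without residues, by an argument of Catanese, Franciosi, Hulek and Reid.
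\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth projective surface over $\F_q$, with a divisor $G$ and a sum of rational points $\Delta=P_1+\cdots+P_n$. Evaluating the global sections of $\cL(G)$ at these points gives the \emph{functional code} $C_L(S,\Delta,G)$. This note is about the description of its dual by residues.

On a curve, the dual of a functional code is a differential code. Differential codes on surfaces were defined by Couvreur in \cite{sums}. They depend on an additional pair of divisors. For a suitable pair they lie in $C_L(S,\Delta,G)^{\bot}$, but the inclusion can be strict. Grant, Massman and Srimathy \cite{gms} obtain such an inclusion in any dimension with Grothendieck residues. In the opposite direction, Couvreur's \emph{realisation theorem} (\cite{cou} Theorem 5.1) says that every word of the dual is reached by some suitable pair. It first appeared in his thesis \cite{these}, for a complete intersection $S$ and a divisor $G$ equivalent to a hypersurface section. Both proofs rely on Poonen's Bertini theorem over finite fields \cite{poonen}, and we know of no other proof. The article \cite{cou} also bounds the minimum distance of the dual. For complete intersections, a different approach to that distance is developed in \cite{dual}.

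The proof in \cite{cou} applies Poonen's theorem twice, to get two smooth curves through the support of the codeword. The codeword is represented by a $1$--form on one curve. A vanishing condition on the other curve allows this form to be lifted, through a cohomology sequence, to a $2$--form with poles controlled by the two curves. The pair of divisors is then read off from the divisor of the $2$--form.

We keep two ideas from that proof: representing the codeword on a smooth curve of large degree, and reading the pair off from the $2$--form. The rest is shortened by two observations.
\begin{enumerate}
\item The poles of the lift need no control. If residues are taken along the curve carrying the $1$--form, all the other zeros and poles can be put into the second divisor. So the naive lift $g\,dh\wedge dv/v$ is good enough. This removes the second curve, its vanishing condition and the cohomological lifting. All the conditions on residues then follow from one identity, (\ref{key}) below.
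\item The curve need not be defined over $\F_q$. The standard devices of Galois orbits and elements of trace $1$ bring the construction back to $\F_q$. This removes Poonen's theorem.
\end{enumerate}
Apart from the definition of residues, the proof rests on three textbook facts, listed as (A), (B) and (C) in \S\ref{facts}.

\subsection*{Contents}
Sections \ref{nota} and \ref{prere} fix the notation and recall what is needed. The curve and the $2$--form are constructed in Section \ref{tools}, and the realisation theorem is deduced in Section \ref{real}. Section \ref{dist}, which is independent of Sections \ref{tools} and \ref{real}, treats the minimum distance.

\section{Notations}\label{nota}

Throughout, $S$ is a smooth projective geometrically connected surface over $\F_q$, with canonical class $K_S$, and $\Sb:=S\times_{\F_q}\overline{\F}_q$. A bar denotes base change to $\overline{\F}_q$, and points of $\Sb$ are closed points. We fix a very ample divisor $H$, an arbitrary divisor $G$, and distinct rational points $P_1,\dots,P_n$ outside $\supp(G)$. We set $\Delta:=P_1+\cdots+P_n$.

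For a divisor $D$, the sheaf $\cL(D)$ consists of the rational functions satisfying $(f)\geq -D$ locally. The sheaf $\Omega^2(D)$ consists of the rational $2$--forms satisfying $(\omega)\geq D$ locally.

For $c\in\F_q^n$ and $P\in\Sb$, put $c_P:=c_i$ if $P=P_i$. At any other point, $c_P$ and $c_Pf(P)$ stand for $0$, even if $f$ is not regular at $P$. The \emph{support} $\supp(c)$ is the set of points where $c_P\neq0$, and the \emph{weight} $w(c)$ is its cardinality.

\section{Prerequisites}\label{prere}

\subsection{Residues}
We use the residues of \cite{sums} and \cite{cou} \S2.1, and only in their most elementary case. Let $C\subset\Sb$ be a smooth irreducible curve and $v$ a uniformiser of $\cO_{\Sb,C}$. A $2$--form with at most a simple pole along $C$ can be written $\eta\wedge dv/v$, where the $1$--form $\eta$ is regular along $C$. By definition,
\begin{equation}\label{defres}
\res^2_{C,P}\Big(\eta\wedge\frac{dv}{v}\Big)=\res_P(\eta_{|C})\qquad\text{for }P\in C,
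\end{equation}
and $\res^2_{C,P}=0$ for $P\notin C$. These residues vanish if the $2$--form is regular along $C$. For a divisor $D$, the map $\res^2_{D,P}$ is the sum of the maps $\res^2_{C,P}$ over the irreducible components $C$ of $\supp(\overline D)$.

\subsection{Codes}
The functional code is
$$
C_L(S,\Delta,G):=\{(f(P_1),\dots,f(P_n)) : f\in H^0(S,\cL(G))\},
$$
and its dual is taken for the pairing $\sum x_iy_i$. Let $D_a,D_b$ be divisors on $S$, not necessarily effective, with no common component. The \emph{differential code} $C_\Omega(S,\Delta,D_a,D_b,G)$ is the image of $H^0(S,\Omega^2(G-D_a-D_b))$ under
$$
\res^2_{D_a,\Delta}:\ \omega\longmapsto(\res^2_{D_a,P_1}(\omega),\dots,\res^2_{D_a,P_n}(\omega)).
$$

\begin{defn}[\cite{cou} Definition 2.5]\label{conv}
A pair $(D_a,D_b)$ of divisors on $S$ is \emph{sub--$\Delta$--convenient} when
\begin{enumerate}[(i)]
\item $D_a$ and $D_b$ share no irreducible component;
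\item at each $P\in\Sb$, the map $\res^2_{D_a,P}:\overline{\Omega^2(-D_a-D_b)}_P\to\overline{\F}_q$ is $\cO_{\Sb,P}$--linear, functions acting on $\overline{\F}_q$ through their value at $P$;
\item this map vanishes unless $P$ is one of the $P_i$.
\end{enumerate}
\end{defn}

\subsection{Three classical facts}\label{facts}
\begin{enumerate}[(A)]
\item \emph{Bertini's theorem.} On a smooth connected projective surface over an algebraically closed field, a very ample divisor is linearly equivalent to a smooth irreducible curve (\cite{H} II.8.18 and III.7.9.1).
\item \emph{The Enriques--Severi--Zariski lemma.} For all large $d$, one has $H^1(\Sb,\cL(G-dH))=0$ (\cite{H} III.7.8).
\item \emph{Duality for codes on curves.} Let $C$ be a smooth projective geometrically irreducible curve over a finite field $k$. Let $D$ be a sum of distinct rational points of $C$, and $E$ a divisor whose support avoids them. Then each word of $C_L(C,D,E)^\bot$ is the vector of residues at these points of a rational $1$--form $\mu$ over $k$, with $\mu=0$ or $(\mu)\geq E-D$ (\cite{sti} Theorem 2.2.8).
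\end{enumerate}

\section{The main tools}\label{tools}

In this section we assume that $n\geq1$.

\subsection{A curve through the points}

\begin{lem}\label{curve}
For every large $d$, there is a smooth irreducible curve $C\sim dH$ on $\Sb$ containing $P_1,\dots,P_n$.
\end{lem}

\begin{proof}
Let $\pi$ be the blow-up of $\Sb$ at the $P_i$, with exceptional curves $E_i$. For large $d$, the divisor $d\pi^*H-\sum E_i$ is very ample (\cite{H} II.7.10 and Exercise II.7.14(b)). By (A), it is equivalent to a smooth irreducible curve $C'$. As $C'.E_i=1$, the curve $C:=\pi(C')\sim dH$ has multiplicity $1$ at each $P_i$. It is isomorphic to $C'$ elsewhere, hence smooth.
\end{proof}

Fix such a curve $C$, with $d$ large enough for (B). Let $\sigma$ be the Frobenius automorphism of $\overline{\F}_q$ over $\F_q$, and let $C_j:=\sigma^j(C)$, for $0\leq j<e$, be the distinct conjugates of $C$. They are defined over $k:=\F_{q^e}$. Each of them contains all the $P_i$, so none lies in $\supp(G)$. As they form one Galois orbit, there is a prime divisor $X$ on $S$ with
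$$
\overline X=C_0+\cdots+C_{e-1}\sim edH .
$$
This divisor is very ample, since very ampleness can be tested over $\overline{\F}_q$.

The algebra $\F_q(X)\otimes_{\F_q}k=\prod_j k(C_j)$ has $e$ factors and has dimension $e$ over $\F_q(X)$, so each factor equals $\F_q(X)$. In other words,
\begin{equation}\label{onto}
\text{the restriction map }\ \cO_{S,X}\longrightarrow k(C)\ \text{ is surjective.}
\end{equation}

\subsection{The $2$--form attached to a codeword}

\begin{prop}\label{form}
For every nonzero $c\in C_L(S,\Delta,G)^\bot$, there is a rational $2$--form $\omega$ on $S$, with valuation $-1$ along $X$, such that
\begin{equation}\label{key}
\res^2_{X,P}(f\omega)=c_Pf(P)\qquad\text{for all }P\in\Sb\text{ and }f\in\overline{\cL(G)}_P .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Restriction.}
By (B), we have $H^1(\Sb,\cL(G-C))=0$, and the same holds over $k$ by flat base change. Hence the restriction map $H^0(S,\cL(G))\otimes k\to H^0(C,\cL(G_{|C}))$ is surjective, where $C$ is viewed over $k$. Therefore $c$ is orthogonal to $C_L(C,\Delta,G_{|C})$. By (C), there is a $1$--form $\mu$ on $C$, defined over $k$, with
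$$
(\mu)\geq G_{|C}-\Delta\qquad\text{and}\qquad \res_{P_i}(\mu)=c_i\ \text{ for all } i.
$$
Since $\sigma$ fixes $G$, the $P_i$ and the $c_i$, the conjugate form $\mu_j:=\sigma^j(\mu)$ has the same two properties on $C_j$.

Let $P\in C_j$ and $f\in\overline{\cL(G)}_P$. If $P$ is not one of the $P_i$, then $f_{|C_j}\mu_j$ is regular at $P$. If it is, then $f$ is regular at $P$ and $\mu_j$ has at most a simple pole there. In both cases,
\begin{equation}\label{oncurve}
\res_P(f_{|C_j}\,\mu_j)=c_Pf(P).
\end{equation}

\medbreak
\noindent\textbf{Step 2. Lifting.}
Choose $a\in k$ with trace $\sum_{j=0}^{e-1}\sigma^j(a)=1$. By (\ref{onto}), we can write $a\mu=(g\,dh)_{|C}$ with $g,h\in\cO_{S,X}$. Conjugating gives $(g\,dh)_{|C_j}=\sigma^j(a)\mu_j$. Let $v$ be a uniformiser of $\cO_{S,X}$. It is also a uniformiser along each $C_j$, because $\overline X$ is reduced. Set
$$
\omega:=g\,dh\wedge\frac{dv}{v}\,.
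$$
By (\ref{defres}) and (\ref{oncurve}), for $P\in C_j$ and $f\in\overline{\cL(G)}_P$ we have
$$
\res^2_{C_j,P}(f\omega)=\sigma^j(a)\,c_Pf(P).
$$
This remains true for $P\notin C_j$, where both sides are zero. Summing over $j$ gives (\ref{key}).

Finally, $\omega$ has valuation at least $-1$ along $X$ by construction. It is not regular along $X$, by (\ref{key}) with $P\in\supp(c)$ and $f=1$.
\end{proof}

\section{Differential realisation of the dual code}\label{real}

\begin{thm}[\cite{cou} Theorem 5.1]\label{main}
For every $c\in C_L(S,\Delta,G)^\bot$, there are a sub--$\Delta$--convenient pair $(D_a,D_b)$, one member of which is very ample, and a form $\omega\in H^0(S,\Omega^2(G-D_a-D_b))$ such that
$$
c=\res^2_{D_a,\Delta}(\omega).
$$
\end{thm}

\begin{cor}[cf.\ \cite{cou} Corollary 5.3]\label{sum}
Let $r$ be the dimension of $C_L(S,\Delta,G)^\bot$. This code is the sum of $r$ differential codes attached to sub--$\Delta$--convenient pairs, all with the same very ample divisor $D_a$.
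\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
If $c=0$, take $(D_a,D_b)=(0,H)$ and $\omega=0$. Otherwise, take $\omega$ from Proposition \ref{form} and set
$$
D_a:=X,\qquad D_b:=G-X-(\omega).
$$
The divisor $D_a$ is prime and very ample. Its coefficient in $D_b$ is $0-1+1=0$, which is condition (i) of Definition \ref{conv}. Since $-D_a-D_b=(\omega)-G$, we have
$$
\Omega^2(-D_a-D_b)=\cL(G)\,\omega\qquad\text{and}\qquad\Omega^2(G-D_a-D_b)=\cO_S\,\omega .
$$
By the first equality and (\ref{key}), the map in Definition \ref{conv} is $f\omega\mapsto c_Pf(P)$. It is $\cO_{\Sb,P}$--linear and vanishes for $P\notin\supp(c)$, which gives (ii) and (iii). By the second equality, $\omega$ is a global section of $\Omega^2(G-D_a-D_b)$. Taking $P=P_i$ and $f=1$ in (\ref{key}) gives $\res^2_{D_a,\Delta}(\omega)=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sum}]
As $H^0(S,\cO_S)=\F_q$, the differential code just built for $c\neq0$ is the line $\F_q\,c$. The curve $X$ does not depend on $c$. Let $c$ run through a basis of the dual code.
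\end{proof}

\subsection{A comment on the divisors}
As in \cite{cou}, one member of the pair is a curve and the other is not effective in general. Our curve $X$ is singular when $e>1$, whereas the proof in \cite{cou} produces a smooth one. Smoothness is not part of the theorem. If it is wanted, Poonen's theorem \cite{poonen} provides a curve as in Lemma \ref{curve} that is defined over $\F_q$, and our proof applies with $e=a=1$.

\section{Minimum distance of the dual code}\label{dist}

A reduced curve on $S$ is \emph{minimal through} a finite set $Z$ if it contains $Z$ and no proper subcurve does. Each of its irreducible components then carries a point of $Z$ lying on no other component.

\subsection{The weight of a codeword}
The next inequality is \cite{cou} Proposition 4.9(iii). It is proved there from the realisation by a $2$--form, through estimates of local intersection multiplicities. We use instead the argument by which Catanese, Franciosi, Hulek and Reid prove their curve embedding theorem (\cite{cfhr} Theorem 1.1). It yields an inequality on some subcurve, and we only add that minimality forces this subcurve to be the whole curve.

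Two standard facts about a reduced curve $Y\subset S$ are needed.
\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item \emph{Serre duality and adjunction.} Put $\cK:=\cL(K_S+Y)_{|Y}$. There is a linear form $t$ on $H^1(Y,\cK)$ such that, for any coherent sheaf $\mathcal F$ on $Y$, every linear form on $H^1(Y,\mathcal F)$ equals $t\circ H^1(\varphi)$ for some $\varphi:\mathcal F\to\cK$ (\cite{H} III.7.5 and III.7.11).
\item \emph{Riemann--Roch.} For any divisor $D$ on $S$, one has $\chi(\cL(D)_{|Y})=\chi(\cO_Y)+D.Y$ (apply \cite{H} V.1.6 to $D$ and $D-Y$).
\end{enumerate}

\begin{prop}\label{weight}
Let $c\in C_L(S,\Delta,G)^\bot$ be nonzero, and let $Y$ be a reduced curve, minimal through $\supp(c)$, with $H^1(S,\Omega^2(G-Y))=0$. Then
$$
w(c)\geq Y.(G-K_S-Y).
$$
\end{prop}

\begin{proof}
Put $Z:=\supp(c)$ and $\cM:=\cL(G)_{|Y}$. For $T\subseteq Z$, let $\cM_T\subseteq\cM$ be the subsheaf of sections vanishing on $T$. Evaluation on $Z$ gives an exact sequence
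$$
H^0(Y,\cM)\longrightarrow\F_q^Z\overset{\partial}{\longrightarrow}H^1(Y,\cM_Z).
$$
By Serre duality on $S$, the hypothesis reads $H^1(S,\cL(G-Y))=0$, so every global section of $\cM$ extends to $S$. Thus $c$, seen as a linear form on $\F_q^Z$, vanishes on $\ker\partial$. By (D), we can write $c=t\circ H^1(\varphi)\circ\partial$ for some $\varphi:\cM_Z\to\cK$.

Suppose that $\varphi$ vanishes at the generic point of a component of $Y$. Pick $P\in Z$ lying on this component only. As $\cK$ is invertible and $Y$ is reduced, $\varphi$ vanishes near $P$. It therefore extends to $\cM_{Z\smallsetminus\{P\}}$. If $\varepsilon_P\in\F_q^Z$ is the basis vector at $P$, then $\partial\varepsilon_P$ maps to zero in $H^1(Y,\cM_{Z\smallsetminus\{P\}})$. Hence $c_P=0$, a contradiction.

So $\varphi$ is an isomorphism at every generic point. Since $\cM_Z$ is torsion free, $\varphi$ is injective with a cokernel of finite length, and $\chi(\cM_Z)\leq\chi(\cK)$. By (E), this says $G.Y-w(c)\leq(K_S+Y).Y$.
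\end{proof}

\subsection{The lower bounds}
For the class $D$ of an effective divisor, let $\Theta(D)$ be the largest number of rational points on a member of $|D|$. The following statement is \cite{cou} Theorem 6.6, and its case $\mathcal E=\mathcal D$ is \cite{cou} Theorem 6.4. The deduction from Proposition \ref{weight} is the one given there.

\begin{thm}
Let $\mathcal E\subseteq\mathcal D$ be sets of divisor classes on $S$ such that $\mathcal E$ contains every effective $D\in\mathcal D$ with $\Theta(D)\geq D.(G-K_S-D)$. Assume that $\delta:=\min_{D\in\mathcal E}D.(G-K_S-D)$ exists, and that
\begin{enumerate}[(i)]
\item $H^1(S,\Omega^2(G-D))=0$ for all $D\in\mathcal D$;
\item through any nonempty set of fewer than $\delta$ of the $P_i$, there is a minimal curve whose class is in $\mathcal D$.
\end{enumerate}
Then $C_L(S,\Delta,G)^\bot$ has minimum distance at least $\delta$.
\end{thm}

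\begin{proof}
Suppose that a nonzero word $c$ of the dual has weight less than $\delta$. Let $Y$ be a curve given by (ii) for $\supp(c)$. By Proposition \ref{weight},
$$
\Theta(Y)\geq w(c)\geq Y.(G-K_S-Y).
$$
The class of $Y$ is therefore in $\mathcal E$, and $w(c)\geq\delta$, a contradiction.
\end{proof}

\end{document}
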